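\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\uA}{\underline{A}}
\newcommand{\back}{\hookrightarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An approximate inverse method for long matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each entry of an $n\times m$ matrix, $m\gg n$, be revealed with probability $d/\sqrt{mn}$. Stephan and Zhu proved that the singular values above a Kesten--Stigum threshold, and the corresponding left singular vectors, can be estimated from the outliers of a non-backtracking wedge matrix. We give a short, self-contained proof of their result. We build an approximate inverse from walks with at most one cycle, and a second moment computation shows that its error is small in Frobenius norm. Every probabilistic estimate follows from one counting lemma for at most four walks. No high trace moments, branching processes or non-normal perturbation bounds are used. The proof also removes the dependence on the rank and on the delocalization parameter, shows that the outliers are real, and gives a polynomially small error in the upper bound on the bulk.
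\end{abstract}

\section{Introduction}

In matrix completion, one sees a random sample of the entries of a matrix and tries to infer the others. An incoherent $n\times n$ matrix of bounded rank can be recovered exactly from $n\,\mathrm{polylog}(n)$ entries \cite{CT,KMO}. With $O(n)$ entries exact recovery fails. Bordenave, Coste and Nadakuditi \cite{BCN} showed that one can still find the singular values above an explicit threshold, together with vectors correlated with their singular vectors.

Unfolding a tensor leads to the same problem for a long matrix, of size $n\times m$ with $m\gg n$ \cite{MS}. Stephan and Zhu \cite{SZ} proved that $O(\sqrt{mn})$ entries then suffice to estimate the singular values and the left singular vectors. Their estimator uses the top eigenvalues and eigenvectors of a matrix $B$ that counts non-backtracking walks made of wedges, that is, of paths of length two.

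Their proof follows the scheme of Bordenave, Lelarge and Massouli\'e \cite{BLM}, as developed in \cite{BCN,SM}. The same scheme is used in the recent work \cite{FSZ}. It studies a power $B^\ell$, with $\ell$ of order $\log n$, in four stages. Neighborhoods in the graph are coupled with a Galton--Watson tree. Approximate eigenvectors are obtained from functionals of this tree and a concentration inequality. Five families of remainder matrices are bounded through trace moments of order $\log n/\log\log n$. Finally, a perturbation theorem for non-normal matrices converts these estimates into information on the spectrum. This leads to the following question:

\emph{Can the bulk, the outliers and the eigenvectors all be controlled by moments of bounded order?}

We show that they can. An informal statement follows; the precise ones are Theorems~\ref{thm:values}--\ref{thm:sharp}.

\begin{theorem}[informal]
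Let $d$ be bounded, let $m/n\to\infty$, and let $\theta$ be the threshold of \cite{SZ}. Suppose that the singular values above $\theta$ are separated from it. With high probability, each of them, say $\nu_i$, produces a real eigenvalue of $B$ close to $\nu_i^2$, whose eigenvector has an explicit overlap with a left singular vector. The remaining eigenvalues have modulus at most $(1+n^{-c})\theta^2$.
\end{theorem}

The idea is to solve a linear system associated with $I-zB$ instead of taking powers of $B$. We add the signal to the system so that the weight of each step becomes centered. We then expand the solution along non-backtracking walks, and \emph{stop a walk as soon as it closes a second cycle}. The walks that have not been stopped form an approximate inverse, and the stopped ones form the main error. Connected graphs with $g$ independent cycles have total weight about $n^{1-g}$, so the squared Frobenius norm of this error has mean about $1/n$. Markov's inequality now shows that the system is invertible. High moments are needed in \cite{SZ} to bound the operator norm of a matrix of centered walks, for which the Frobenius norm loses a factor $\sqrt n$. We need no sharp bound on that operator norm.

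Several ingredients come from earlier work. Tangles go back to Friedman \cite{Fri}, and tangle-free walks are used in \cite{MNS,BLM}; in \cite{MNS} they enter a second moment computation for long weighted walks. Expanding a walk by centering one step at a time is due to Massouli\'e \cite{Mas}; see also \cite{BLM}. We sum over the labels of a graph by contracting its paths of degree-two vertices, as in \cite{BCN,SM,SZ}. Our block matrix is a variant of those used to prove the Ihara--Bass formula \cite{Bas}. Locating outliers through the determinant of a compressed resolvent is standard \cite{BGN,Tao}. What we add is the use of the stopped expansion as an approximate inverse.

Other methods also avoid high traces. Convergence of the characteristic polynomial gives asymptotic bounds on the eigenvalues of matrices with i.i.d.\ entries \cite{BCG}, including sparse ones \cite{Cos}. Mohanty and Rajaraman \cite{MR} use Jensen's formula to bound the spectral radius of non-backtracking matrices up to a constant factor, with constant probability. The theorems of \cite{SZ} require more: the exact threshold, a polynomially small failure probability, and eigenvector overlaps.

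\section{Setting and main results}

\subsection{Detailed setting}

Let $M\neq0$ be a real $n\times m$ matrix with $\alpha=m/n\ge1$ and singular values $\nu_1\ge\dots\ge\nu_n$. Its rows and columns are indexed by disjoint sets $V_1$ and $V_2$, whose elements are the \emph{left} and \emph{right} vertices. Let $1\le d\le n$ and $p=d/\sqrt{mn}$. Let $X$ have independent Bernoulli$(p)$ entries. We observe
\[
A=p^{-1}(X\circ M),
\]
where $\circ$ is the entrywise product.

\paragraph{The non-backtracking wedge matrix}
A \emph{wedge} is a triple $e=(e_1,e_2,e_3)\in V_1\times V_2\times V_1$ with $e_1\ne e_3$. Its reverse is $e^{-1}=(e_3,e_2,e_1)$. For any $n\times m$ matrix $U$, put
\[
U_e=U_{e_1e_2}U_{e_3e_2}.
\]
Let $\cW$ be the set of all wedges, and let $\vec E=\{e\in\cW:X_e=1\}$ be the set of observed ones. Write $e\to f$ if $e_3=f_1$ and $e_2\neq f_2$. The matrix introduced in \cite{SZ} is
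\[
B_{ef}=\ind_{e\to f}\,A_f,\qquad e,f\in\vec E.
\]

\paragraph{Reduced eigenvectors}
A right eigenvector $\xi^R$ and a left eigenvector $\xi^L$ of $B$ have the \emph{reduced vectors}
\begin{equation}\label{eq:reduced}
\zeta^R(x)=\sum_{e\in\vec E:\,e_1=x}A_e\,\xi^R(e),\qquad
\zeta^L(x)=\sum_{e\in\vec E:\,e_3=x}\xi^L(e),\qquad x\in V_1.
\end{equation}
The two are related by the parity-time symmetry of \cite{BLM,SZ}. Suppose that $B\xi^R=\lambda\xi^R$ with $\lambda\ne0$, and set
\begin{equation}\label{eq:pairing}
\xi^L(e)=A_e\,\xi^R(e^{-1}).
\end{equation}
Since $e\to f$ is equivalent to $f^{-1}\to e^{-1}$, we have $(B^\top\xi^L)(f)=A_f(B\xi^R)(f^{-1})=\lambda\xi^L(f)$. If $\xi^L=0$, then $B\xi^R=0$ and so $\xi^R=0$. The right and left eigenspaces of $\lambda$ have the same dimension, so \eqref{eq:pairing} is a bijection between them. Under this bijection, $\zeta^L=\zeta^R$.

\subsection{Parameters}

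\paragraph{Threshold parameters}
As in \cite{SZ}, let $Q=\sqrt{mn}\,(M\circ M)$, $L=\sqrt{mn}\,\max_{x,y}|M_{xy}|$, and
\[
\theta=\max\left(\sqrt{\|Q\|/d},\ L/d\right).
\]
Let $r_0$ be the number of singular values larger than $\theta$. Put $\tau_i=\theta/\nu_i$ for $i\in[r_0]$, and $\tau=\tau_{r_0}$, with $\tau=0$ if $r_0=0$. Define $\eta$ by $\alpha=n^\eta$.

\paragraph{Overlap parameters}
For $i\in[r_0]$, an integer $\ell\ge1$ and a unit vector $\phi\in\dR^n$, let
\[
\delta_{i,\ell}=\min_{j\in[n]:\,\nu_j\ne\nu_i}\left|1-\Big(\frac{\nu_j}{\nu_i}\Big)^{2\ell}\right|,
\qquad
\gamma_i(\phi)=\left\langle\ind,\Big(I-\frac{QQ^*}{\nu_i^4d^2}\Big)^{-1}(\phi\circ\phi)\right\rangle .
\]

\subsection{Main results}

The next two statements are Theorems 2 and 3 of \cite{SZ}.

\begin{theorem}[Singular values]\label{thm:values}
Suppose that $d$ is bounded away from $1$, and let
\[
\ell=\lfloor\eps\log_dn\rfloor\ge1,\qquad \eps=\frac{(\eta/2)\wedge1}{25}.
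\]
There are $C_0,n_0\ge1$, bounded by a polynomial in $d$ and $\log n$, with the following property. If $n\ge n_0$ and $C_0\tau^{2\ell}\le1$, then with probability at least $1-n^{-1/4}$:
\begin{enumerate}
\item the $r_0$ eigenvalues of $B$ of largest modulus are real, and can be labeled so that $|\lambda_i-\nu_i^2|\le C_0\nu_i^2\tau_i^{2\ell}$ for all $i\in[r_0]$;
\item every other eigenvalue $\lambda$ satisfies $|\lambda|\le C_0^{1/\ell}\theta^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Left singular vectors]\label{thm:vectors}
On the same event, let $i\in[r_0]$, and let $\zeta$ be the reduced vector of any real right or left eigenvector of $B$ for $\lambda_i$. Then $\zeta\neq0$, and $M$ has a unit left singular vector $\phi_i'$ for $\nu_i$ such that
\[
\left|\frac{\langle\zeta,\phi_i'\rangle}{\|\zeta\|}-\frac1{\sqrt{\gamma_i(\phi_i')}}\right|\le\frac{C_0\tau_i^{2\ell}}{\delta_{i,\ell}}.
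\]
The same $\phi_i'$ serves for two eigenvectors paired by \eqref{eq:pairing}.
\end{theorem}

The parameter $\ell$ plays no role in our argument. We deduce both theorems from the case $\beta=1/\ell$ of the following one.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ with the following property. Let $n\ge3$, $\beta\in(0,1]$,
\[
h=\lceil\beta^{-1}\log n\rceil\qquad\text{and}\qquad\Lambda=(dh)^C.
\]
If $n\ge\Lambda$ and $\tau\le\ee^{-\beta}$, then with probability at least $1-n^{-1/4}$:
\begin{enumerate}
\item $B$ has exactly $r_0$ eigenvalues of modulus at least $\ee^{\beta}\theta^2$, counted with multiplicity. They are real, and can be labeled so that $|\lambda_i-\nu_i^2|\le\Lambda n^{-1/4}\theta^2$.
\item If $\zeta$ is the reduced vector of a real right or left eigenvector for $\lambda_i$, then $\zeta\ne0$, and $M$ has a unit left singular vector $\phi$ for $\nu_i$ such that
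\[
\left|\frac{\langle\zeta,\phi\rangle}{\|\zeta\|}-\frac1{\sqrt{\gamma_i(\phi)}}\right|\le\Lambda\left(\frac{n^{-1/4}}{\delta_{i,1}}+\alpha^{-1/2}\right).
\]
\end{enumerate}
\end{theorem}

\subsection{Discussion}

\paragraph{Comparison to \cite{SZ}}
In \cite{SZ} the failure probability is $cd^4n^{-1/4}$. The constants there also depend on the rank of $M$, on $L^2/\|Q\|$ and on the sup norms of the left singular vectors, and it is assumed that $\alpha\ge d^2(\log_dn)^2$. We need none of these. The condition $\ell\ge1$ only excludes the case in which the bounds have no content.

\paragraph{Conventions in Theorem~\ref{thm:vectors}}
Three points in the printed statement of \cite[Theorem 3]{SZ} need to be made precise. First, $\zeta$ has to be normalized, as it is in the proof given there; otherwise $\zeta^R$ would change when $M$ is rescaled. Second, we evaluate $\gamma_i$ at $\phi_i'$ rather than at a singular vector $\phi_i$ fixed in advance. The two values agree when $\nu_i$ is simple, and otherwise $\gamma_i(\phi_i)$ may depend on a choice of basis. Third, $\zeta^L$ is printed there as a sum over $e_1=x$, which we take to be a misprint for $e_3=x$. Indeed, multiplying each row $x$ of $M$ by a sign $s_x$ multiplies $\phi_i(x)$ by $s_x$ and $\xi^L(e)$ by $s_{e_3}$, so it is the sum in \eqref{eq:reduced} that transforms like $\phi_i$.

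\paragraph{Parameter scaling}
If $d$ is bounded and $\tau$ is bounded away from $1$, we may take $\beta=n^{-c}$ in Theorem~\ref{thm:sharp}, for a small absolute constant $c$. The bulk then has radius at most $(1+O(n^{-c}))\theta^2$. For fixed $d$ and $\eta$, Theorem~\ref{thm:values} gives $(1+O(\log\log n/\log n))\theta^2$. We have not optimized the exponents, and we prove no lower bound on the radius of the bulk.

\paragraph{Tensor completion}
Unfolding a tensor of order $k\ge3$ and side $n$ along one mode gives $m=n^{k-1}$ and $p=d/n^{k/2}$. Theorem~\ref{thm:sharp} applies to each such unfolding. Here $\alpha\ge n$, so the term $\alpha^{-1/2}$ is the smaller of the two errors.

\section*{Organization of the appendix}
Appendix~\ref{sec:structure} states a resolvent estimate, Theorem~\ref{thm:resolvent}, and deduces the main results from it. The other appendices prove this estimate:
\begin{enumerate}
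\item Appendix~\ref{sec:expansion} constructs the approximate inverse. It is deterministic.
\item Appendix~\ref{sec:moment} proves the counting lemma.
\item Appendix~\ref{sec:norms} applies that lemma to the approximate inverse and to its error.
\end{enumerate}
Beyond elementary linear algebra and probability, we use only Weyl's inequality for symmetric matrices and the argument principle.

\appendix

\section{Spectral structure of $B$}\label{sec:structure}

\subsection{Preliminaries}

All statements are invariant under rescaling $M$, so from now on $\theta=1$. With $\beta$ and $h$ as in Theorem~\ref{thm:sharp}, let
\[
\cD=\{z\in\dC:|z|\le\ee^{-\beta}\}.
\]
Then $h\ge2$, $\beta\ge1/h$, and $|z|^h\le1/n$ on $\cD$. We write $a\prec b$ if $|a|\le(dh)^cb$ for an absolute constant $c$. The constants in $O(\cdot)$ are also absolute. We assume that $n\ge(dh)^C$, where $C$ is chosen last and is large compared with all these constants. In particular $p\le d/n\le1/2$.

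\paragraph{Parameter inequalities}
Let $P=MM^*$, $\sigma=Q/d=(M\circ M)/p$ and $\Phi=\sigma\sigma^*$. Since $\theta=1$ and $mp^2=d^2/n$,
\begin{equation}\label{eq:param}
|M_{xy}|\le p,\qquad 0\le\sigma_{xy}\le p,\qquad\|\sigma\|\le1,\qquad P_{xx}\le\frac{d^2}n,\qquad\sum_j\nu_j^2=p\langle\ind,\sigma\ind\rangle\le d.
\end{equation}
The last bound gives $\nu_n\le1$, and hence $\delta_{i,\ell}\le1$ for all $i\in[r_0]$ and $\ell\geq1$. For $t\ge1$, both $\Phi^t$ and $\Phi-\Phi^t$ are positive semidefinite, and $\Phi_{xx}\le mp^2$. Therefore
\begin{equation}\label{eq:Phi}
0\le(\Phi^t)_{xx'}\le\frac{d^2}n\quad(t\ge1),\qquad\qquad\langle\ind,\Phi^t\ind\rangle\le n\quad(t\ge0).
\end{equation}
Define the diagonal matrices
\[
D_k=\diag(\Phi^k\ind),\qquad D(z)=\sum_{k\ge0}|z|^{2k}D_k .
\]
By \eqref{eq:Phi}, $\|D_k\|\le d^2$. Hence $\|D(z)\|\prec1$ on $\cD$, and the derivative of $D$ on $[0,\ee^{-\beta}]$ has norm $\prec1$. Expanding the inverse in the definition of $\gamma_i$ gives, for unit $\phi$,
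\begin{equation}\label{eq:gamma}
\gamma_i(\phi)=\langle\phi,D(\nu_i^{-2})\phi\rangle\ge1.
\end{equation}

\paragraph{A block matrix}
Write $e\back f$ if $e_3=f_1$ and $e_2=f_2$; these are the steps that $B$ forbids. For $x\in V_1$ and $e,f\in\vec E$, let
\[
S_{xf}=\ind_{f_1=x}A_f,\qquad T_{ex}=\ind_{e_3=x},\qquad N_{ef}=\ind_{e\back f}A_f .
\]
Then $B=TS-N$ and $\zeta^R=S\xi^R$. On $\dC^{V_1}\oplus\dC^{\vec E}$, define
\[
\cL_0(z)=\begin{pmatrix}I&-zS\\-T&I+zN\end{pmatrix},\qquad
\cL(z)=\begin{pmatrix}I+zP&-zS\\-T&I+zN\end{pmatrix}.
\]
The term $zP$ will center the weights. When $\cL(z)$ is invertible, let $G(z)$ be the upper left $n\times n$ block of its inverse, and put $F(z)=M^*G(z)M$.

\begin{lemma}\label{lem:det}
If $\cL(z)$ is invertible, then $F(z)=F(z)^\top$ and
\[
\det(I-zB)=\det\cL(z)\,\det(I-zF(z)).
\]
\end{lemma}

\begin{proof}
Taking a Schur complement gives $\det\cL_0(z)=\det(I+zN-zTS)=\det(I-zB)$. Also $\cL_0(z)=\cL(z)-z\binom M0\binom M0^*$, so the formula follows from $\det(I-UV)=\det(I-VU)$.

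For small $z$, the other Schur complement gives $G(z)^{-1}=I+zP-z\sum_{j\ge0}(-z)^jSN^jT$. The entry $(SN^jT)_{xx'}$ is the sum of $A_{f^0}\cdots A_{f^j}$ over all chains $f^0\back\cdots\back f^j$ from $x$ to $x'$. Reversing the chains shows that it is symmetric in $x$ and $x'$. So the rational function $G(z)-G(z)^\top$ vanishes near $0$, and hence everywhere.
\end{proof}

\subsection{Main technical result}

\begin{theorem}\label{thm:resolvent}
With probability at least $1-n^{-1/4}$, for all $z\in\cD$, the matrix $\cL(z)$ is invertible and
\begin{align}
\|F(z)-M^*M\|&\prec n^{-1/4},\label{eq:first}\\
\|M^*G(z)^*G(z)M-M^*D(z)M\|&\prec n^{-1/4}+\alpha^{-1/2}.\label{eq:second}
\end{align}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We work on the event of Theorem~\ref{thm:resolvent}. Let $\eps_n\prec n^{-1/4}$ be the bound in \eqref{eq:first}. For $C$ large, $\eps_n<\beta$.

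\paragraph{Counting the outliers}
By assumption, $r_0$ eigenvalues of $M^*M$ are at least $\ee^{2\beta}$, and the others lie in $[0,1]$. For $|z|=\ee^{-\beta}$, they are all at distance at least $\beta$ from $1/z$. By \eqref{eq:first}, the function
\[
z\mapsto\det\big(I-zM^*M-tz(F(z)-M^*M)\big),
\]
which is holomorphic near $\cD$, has no zero on this circle for any $t\in[0,1]$. By the argument principle, it has as many zeros in $\cD$ at $t=1$ as at $t=0$, namely $r_0$. By Lemma~\ref{lem:det}, $B$ has exactly $r_0$ eigenvalues of modulus at least $\ee^\beta$.

\paragraph{Locating the outliers}
For real $\lambda\ge\ee^\beta$, the matrix $F(1/\lambda)$ is real and symmetric. Let $\mu_i(\lambda)$ be its $i$-th largest eigenvalue. By Weyl's inequality, $\mu_i$ is continuous and $|\mu_i(\lambda)-\nu_i^2|\le\eps_n$. For $i\in[r_0]$, it therefore maps the interval $[\nu_i^2-\eps_n,\nu_i^2+\eps_n]\subset(\ee^\beta,\infty)$ into itself, and has a fixed point $\lambda_i$ there.

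If $j$ of these fixed points equal $\lambda$, then $I-zF(z)$ has a kernel of dimension at least $j$ at $z=1/\lambda$. Its determinant then vanishes there to order at least $j$. So $\lambda_1,\dots,\lambda_{r_0}$ are the eigenvalues counted above, with their multiplicities. This proves part 1.

\paragraph{Eigenvectors}
By \eqref{eq:pairing}, it suffices to treat a real right eigenvector $\xi$ for $\lambda_i$. Put $z=1/\lambda_i$ and $\zeta=zS\xi$, a positive multiple of the reduced vector. Then $\cL_0(z)(\zeta,\xi)=0$, that is,
\[
\cL(z)(\zeta,\xi)=(Mv,0),\qquad\text{where }v=zM^*\zeta .
\]
Since $\cL(z)$ is invertible, $v\ne0$, and hence $\zeta\neq0$. Rescale $\xi$ by a positive factor so that $\|v\|=1$. We have $\zeta=G(z)Mv$, so $F(z)v=M^*\zeta=\lambda_iv$. It follows that $\|(M^*M-\nu_i^2I)v\|\le2\eps_n$.

The other eigenvalues of $M^*M$ are at distance at least $\delta_{i,1}$ from $\nu_i^2$. Hence there is a unit vector $\psi$ with $M^*M\psi=\nu_i^2\psi$ and $\|v-\psi\|\le4\eps_n/\delta_{i,1}$. The vector $\phi=M\psi/\nu_i$ is a unit left singular vector for $\nu_i$.

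Write $a\approx b$ if $a-b\prec n^{-1/4}/\delta_{i,1}+\alpha^{-1/2}$. Recall that $1\le\nu_i\le\|M\|\le\sqrt d$. By \eqref{eq:second}, the bounds on $D$ and its derivative, and \eqref{eq:gamma},
\[
\langle\zeta,\phi\rangle=\frac{\lambda_i}{\nu_i}\langle v,\psi\rangle\approx\nu_i,
\qquad
\|\zeta\|^2\approx\langle Mv,D(z)Mv\rangle\approx\langle M\psi,D(\nu_i^{-2})M\psi\rangle=\nu_i^2\gamma_i(\phi).
\]
Let $q=\nu_i\sqrt{\gamma_i(\phi)}\ge1$. The second relation gives $\|\zeta\|\approx q$. Since $|\langle\zeta,\phi\rangle|\le\|\zeta\|$, we obtain
\[
q\,\frac{\langle\zeta,\phi\rangle}{\|\zeta\|}\approx\langle\zeta,\phi\rangle\approx\nu_i .
\]
Dividing by $q$ proves part 2.\qed

\subsection{Proof of Theorems~\ref{thm:values} and \ref{thm:vectors}}

Take $\beta=1/\ell$ and $C_0=n_0=8\ell\Lambda$. Since $\ell\le\log n/\log d$ and $d$ is bounded away from $1$, this number is bounded by a polynomial in $d$ and $\log n$. As $C_0\ge\ee^2$, the hypothesis $C_0\tau^{2\ell}\le1$ gives $\tau\le\ee^{-\beta}$. So Theorem~\ref{thm:sharp} applies, and its bulk radius satisfies $\ee^\beta\le C_0^{1/\ell}$.

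By \eqref{eq:param}, $\tau_i^2\ge1/d$. Hence
\[
\tau_i^{2\ell}\ge d^{-\ell}\ge n^{-\eps}\ge\max(n^{-1/4},\alpha^{-1/2}),
\]
which gives Theorem~\ref{thm:values}. Next, $\delta_{i,\ell}\le3\ell\,\delta_{i,1}$. If $\delta_{i,1}\ge1/\ell$, this holds because $\delta_{i,\ell}\le1$. Otherwise it follows from the inequality $|1-t^\ell|\le3\ell|1-t|$, valid for $|1-t|\le1/\ell$. The error in part 2 of Theorem~\ref{thm:sharp} is thus at most $(3\ell+1)\Lambda\tau_i^{2\ell}/\delta_{i,\ell}$, which gives Theorem~\ref{thm:vectors}.\qed

\section{Matrix expansion}\label{sec:expansion}

From here on, sums over wedges run over all of $\cW$, and vectors in $\dC^{\vec E}$ are extended by zero.

A \emph{walk} of length $|\pi|=k\ge0$ is a sequence $\pi=(x_0,y_1,x_1,\dots,y_k,x_k)$ in which each $(x_{t-1},y_t,x_t)$ belongs to $\cW$. Its endpoint is $\pi_+=x_k$. Left vertices and wedges are the walks of length $0$ and $1$, and concatenation is written as juxtaposition. A walk is \emph{non-backtracking} if $y_t\neq y_{t+1}$ for all $t$. It is \emph{tangle-free} if the simple bipartite graph formed by its vertices and edges has at most one cycle.

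Let $\cF$ be the set of non-backtracking tangle-free walks of length at most $h$. Let $\partial\cF$ be the set of non-backtracking walks $\pi e\notin\cF$ with $\pi\in\cF$ and $e\in\cW$. A walk in $\partial\cF$ has at least two cycles or has length $h+1$.

For $s\in V_1\cup\cW$, write $s\to\pi$ if $\pi$ starts at $s_+$ and $s\pi$ is non-backtracking. Define the centered weights
\[
\uA_e=A_e-M_e,\qquad\uA_\pi=\prod_{t=1}^{|\pi|}\uA_{(x_{t-1},y_t,x_t)}.
\]
The approximate inverse is the map $R(z):\dC^{V_1}\to\dC^{V_1}\oplus\dC^{\vec E}$ given by
\[
(R(z)b)(s)=\sum_{\pi\in\cF:\ s\to\pi}z^{|\pi|}\uA_\pi\,b(\pi_+),\qquad s\in V_1\cup\vec E.
\]
The error is the square matrix $\cE(z)=\cE_1+\cE_2+\cE_3$, which acts on $w=(\zeta,\xi)$ by
\begin{align*}
\cE_1w&=-zR(z)\diag(P)\,\zeta,\\
(\cE_2w)(s)&=\sum_{\pi e\in\partial\cF:\ s\to\pi e}z^{|\pi|+1}\uA_\pi\big(A_e\xi(e)-M_e\zeta(e_3)\big),\\
(\cE_3w)(s)&=-z\sum_{f:\,s\back f}M_f\zeta(f_3)
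-\sum_{\pi e\in\cF:\ s\to\pi e}\ \sum_{f:\,e\back f}z^{|\pi|+2}\uA_\pi\big(\uA_eM_f\zeta(f_3)+M_eA_f\xi(f)\big).
\end{align*}
Here $\diag(P)$ is the diagonal part of $P$, and the first sum in $\cE_3$ is empty if $s\in V_1$. The matrix $\cE_2$ collects the stopped walks. The other two account for the steps that $P$ allows and $B$ does not.

\begin{lemma}\label{lem:expansion}
If $\cL(z)w=(b,0)$, then $w=R(z)b+\cE(z)w$.
\end{lemma}

\begin{proof}
Let $w=(\zeta,\xi)$, $b'=b-z\diag(P)\zeta$, and $u(f)=A_f\xi(f)-M_f\zeta(f_3)$ for $f\in\cW$. We have $(P\zeta)(x)=P_{xx}\zeta(x)+\sum_{x\to f}M_f\zeta(f_3)$. The two block rows of the system therefore read
\begin{equation}\label{eq:rows}
\zeta(x)=b'(x)+z\sum_{x\to f}u(f),\qquad\qquad
\xi(e)=\zeta(e_3)-z\sum_{e\back f}A_f\xi(f)\quad(e\in\vec E).
\end{equation}
For $e\in\cW$, put $c(e)=b'(e_3)+z\sum_{e\to f}u(f)$. A wedge $f$ starting at $e_3$ satisfies exactly one of $e\to f$ and $e\back f$. So \eqref{eq:rows} gives
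\begin{equation}\label{eq:cavity}
\zeta(e_3)=c(e)+z\sum_{e\back f}u(f)\quad(e\in\cW),\qquad
\xi(e)=c(e)-z\sum_{e\back f}M_f\zeta(f_3)\quad(e\in\vec E).
\end{equation}
Insert both identities into the definition of $u(e)$. Since $A_e=0$ outside $\vec E$, we get for every $e\in\cW$
\begin{equation}\label{eq:step}
u(e)=\uA_e\,b'(e_3)+z\uA_e\sum_{e\to f}u(f)-z\sum_{e\back f}\big(\uA_eM_f\zeta(f_3)+M_eA_f\xi(f)\big).
\end{equation}
The first identity in \eqref{eq:rows} and the second in \eqref{eq:cavity} together say that
\[
w(s)=b'(s_+)+z\sum_{s\to e}u(e)-z\sum_{s\back f}M_f\zeta(f_3),\qquad s\in V_1\cup\vec E.
\]
Starting from this formula, apply \eqref{eq:step} repeatedly to each term $z^{|\pi|+1}\uA_\pi u(e)$ with $\pi e\in\cF$. This stops after $h$ rounds. The terms in $b'$ add up to $(R(z)b')(s)=(R(z)b+\cE_1w)(s)$. The terms in $u$ that remain are indexed by $\partial\cF$ and give $(\cE_2w)(s)$. The other terms give $(\cE_3w)(s)$.
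\end{proof}

\section{The moment method: a counting lemma}\label{sec:moment}

\subsection{Threads and their weights}

Let $Y_{xy}=\max(X_{xy},p)$, so that $Y_{xy}\le1$ and $\dE Y_{xy}\le2p$. We have $A_e=p^{-2}M_eX_e$ and $|M_e|\le p^2$. It follows that
\begin{equation}\label{eq:wedge}
|X_e|,\ |M_e|,\ |A_e|,\ |\uA_e|\le Y_e,\qquad\dE\uA_e=0,\qquad\dE\uA_e^2=(1-p^2)\sigma_e .
\end{equation}
As $|\uA_e|\le1$, this gives $|\dE\uA_e^j|\le\sigma_e$ for every $j\ge1$.

A \emph{thread} is a walk obtained from an element of $\cF$, its \emph{core}, by attaching at most one wedge at each end. The attached wedges may backtrack or close cycles. A \emph{weight} for a thread $\pi$ is a random variable $W=\prod_yW_y$, with one factor for each distinct right vertex $y$ of $\pi$, such that:
\begin{enumerate}
\item[(i)] $W_y$ is a function of column $y$ of $X$, and $|W_y|\le\prod_xY_{xy}$, where $x$ runs over the distinct neighbors of $y$ in $\pi$;
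\item[(ii)] unless $y$ is the first or last right vertex of $\pi$, the factor $W_y$ is the product of $\uA_e$ over the steps $e$ of $\pi$ with $e_2=y$.
\end{enumerate}
For example, $\uA_\pi$ is a weight, by \eqref{eq:wedge}.

Let $\Pi=(\pi_1,\dots,\pi_q)$ be a tuple of $q\le4$ threads, and let $H$ be the union of their graphs. Every right vertex of $H$ has degree at least $2$. Call it \emph{regular} if it has degree $2$ and is not the first or last right vertex of any $\pi_i$, and \emph{irregular} otherwise. Define
\[
\omega(\Pi)=\prod_{y\text{ regular}}\ \prod_{x\sim y}\sigma_{xy}\ \prod_{y\text{ irregular}}(2p)^{\deg y}.
\]
If $W_i$ is a weight for $\pi_i$, then for every $J\subseteq[q]$,
\begin{equation}\label{eq:omega}
\Big|\dE\prod_{i\in J}W_i\Big|\cdot\Big|\dE\prod_{i\notin J}W_i\Big|\le\omega(\Pi).
\end{equation}
Indeed, both expectations factor over the columns of $X$. A regular vertex carries a single wedge $e$ up to reversal, so it contributes $|\dE\uA_e^j|\,|\dE\uA_e^{j'}|\le\sigma_e$, where $j+j'\ge1$. An irregular vertex $y$ contributes at most $(2p)^{\deg y}$, by (i) and the bounds $Y_{xy}\le1$ and $\dE Y_{xy}\le2p\le1$.

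\subsection{Summing the weights}

Call $\Pi$ \emph{connected} if $H$ is connected. Its \emph{genus} is then $g=|E(H)|-|V(H)|+1$.

\begin{lemma}\label{lem:count}
For $g_0\in\{0,1,2\}$, the sum of $\omega(\Pi)$ over connected tuples of genus at least $g_0$ is $\prec n^{1-g_0}$. The sum over connected tuples with a right vertex of degree at least $3$ is $\prec n\alpha^{-1/2}$.
\end{lemma}

\begin{proof}
Fix the genus $g$. Say that two tuples have the same \emph{shape} if they differ by permutations of $V_1$ and $V_2$.

\emph{Structure of $H$.} A leaf of $H$ is a vertex at which a thread starts, ends or backtracks, so there are at most $16$ leaves. Since $\sum_v(\deg v-2)=2g-2$, the vertices of degree at least $3$ have total degree $O(g+1)$. At most $8$ irregular vertices have degree $2$. Call a vertex a \emph{node} if it is irregular, is adjacent to an irregular vertex, or has degree different from $2$. There is at least one node, and the nodes have total degree $O(g+1)$.

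The edges of $H$ therefore split into $O(g+1)$ \emph{segments}: paths, possibly closed, that join nodes and have no node in their interior. A segment is either a single edge at an irregular vertex, or a path between left nodes through $t\ge1$ regular vertices. Moreover,
\[
\#\{\text{nodes}\}-\#\{\text{segments}\}=|V(H)|-|E(H)|=1-g.
\]

\emph{Weight of one shape.} We sum $\omega$ over all labelings of the vertices of $H$, injective or not. For a segment of the second kind, the sum over the interior labels is an entry of $\Phi^t$, which is at most $d^2/n$ by \eqref{eq:Phi}. Each left node then contributes $n$. An irregular vertex of degree $j\ge2$, together with its $j$ segments, contributes
\[
m(2p)^j=n\,(2d/n)^j\,\alpha^{1-j/2}.
\]
So each node gives a factor $n$, and each segment a factor at most $2d^2/n$. The shape has total weight at most $(2d^2)^{O(g+1)}n^{1-g}$. There is an extra factor $\alpha^{-1/2}$ if some right vertex has degree at least $3$.

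\emph{Number of shapes.} The graph $H$ has $O(h)$ vertices and edges. Up to isomorphism, it is determined by the numbers of left and right nodes and by the endpoints and length of each segment. This leaves $h^{O(g+1)}$ choices.

Now fix $H$ and consider one thread. There are $h^{O(1)}$ choices for its attached wedges and for the endpoints and length of its core. The core is tangle-free, so it lies in a connected spanning subgraph $H'$ of $H$ with at most one cycle. Such a subgraph is obtained by deleting at most $g$ edges, so there are $h^{O(g)}$ choices for it. In $H'$, at most three non-backtracking walks have given endpoints and length. Indeed, such a walk either is the unique path that avoids the edges of the cycle, or it goes straight to the cycle, follows it in one of two directions, and goes straight to its endpoint. Hence there are $h^{O(g+1)}$ shapes in all.

The tuples of genus $g$ thus have total weight at most $(dh)^{c(g+1)}n^{1-g}$, for an absolute constant $c$. Since $n\ge2(dh)^c$, summing the geometric series over $g$ proves both claims.
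\end{proof}

\section{Norm bounds: proof of Theorem~\ref{thm:resolvent}}\label{sec:norms}

\subsection{The error matrix}

\begin{lemma}\label{lem:error}
We have $\dE\sup_{z\in\cD}\|\cE(z)\|^2\prec1/n$ and $\dE\sup_{z\in\cD}\|R(z)M\|^2\prec1$.
\end{lemma}

\begin{proof}
All the matrices involved are polynomials $U(z)=\sum_kz^kU_k$ of degree at most $h+1$. For such a polynomial,
\begin{equation}\label{eq:sup}
\sup_{z\in\cD}\|U(z)\|^2\le(h+2)\Big(\sum_{k\le h}\|U_k\|_F^2+n^{-2}\|U_{h+1}\|_F^2\Big).
\end{equation}
To make the index sets deterministic, let $s$ range over $V_1\cup\cW$ and multiply row $s$ by $X_s$, where $X_s=1$ for $s\in V_1$. A column indexed by a wedge $f$ already carries the factor $A_f$, so we may let $f$ range over $\cW$ too. The norms do not change.

By \eqref{eq:wedge}, the coefficient $X_s\uA_\pi$ in $R$ is a weight for the thread $s\pi$. Likewise, the coefficients $X_s\uA_\pi A_e$ and $X_s\uA_\pi M_e$ in $\cE_2$ are weights for $s\pi e$. The coefficients
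\[
X_sM_f,\qquad X_s\uA_\pi\uA_eM_f,\qquad X_s\uA_\pi M_eA_f
\]
in $\cE_3$ are $p$ times weights, for the threads $sf$, $s\pi ef$ and $s\pi ef$. To see this, note that the wedge carrying $M$ passes through the last right vertex, and shares an edge with an adjacent wedge whose factor obeys \eqref{eq:wedge}. Its own factor is at most $p^2$ in modulus, which is at most $p$ times the variable $Y$ of its other edge.

Split $R$, $\cE_2$ and $\cE_3$ according to the type of coefficient, and according to whether $s$ is a vertex or a wedge. In each of the resulting matrices, a thread appears at most once, and threads in the same row start at the same vertex. By \eqref{eq:omega}, $\dE\|U_k\|_F^2$ is then at most a sum of $\omega$ over distinct connected pairs, multiplied by $p^2$ in the case of $\cE_3$. Lemma~\ref{lem:count} gives the following bounds on $\dE\|U_k\|_F^2$.
\begin{itemize}
\item For $R$, it is $\prec n$. Hence for $\cE_1$ it is $\prec(d^2/n)^2n\prec1/n$, by \eqref{eq:param}.
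\item For $\cE_2$ and $k\le h$, each thread has at least two cycles. Each pair has genus at least $2$, so the bound is $\prec1/n$. For $k=h+1$, it is $\prec n$.
\item For $\cE_3$, it is $\prec p^2n\prec1/n$.
\item For $RM$, each pair of threads in the same row of $R$ has an extra factor $P_{xx'}$, where $x$ and $x'$ are the endpoints. Since $|P_{xx'}|\le d^2/n$, the bound is $\prec1$.
\end{itemize}
We conclude by \eqref{eq:sup}.
\end{proof}

\subsection{The approximate inverse}

Let $Z(z)=\sum_{k=0}^hz^kZ_k$ consist of the rows of $R(z)$ indexed by $V_1$. Thus $(Z_k)_{xx'}$ is the sum of $\uA_\pi$ over the walks $\pi\in\cF$ of length $k$ from $x$ to $x'$, and $Z_0=I$.

\begin{lemma}\label{lem:gram}
For $0\le k,l\le h$, the matrix $\Gamma_{kl}=M^*Z_k^*Z_lM$ satisfies
\[
\dE\|\Gamma_{kl}-\dE\Gamma_{kl}\|_F^2\prec\frac1n,\qquad
\|\dE\Gamma_{kl}-\ind_{k=l}\,M^*D_kM\|_F\prec\frac1n+\ind_{k\ne0}\,\alpha^{-1/2}.
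\]
\end{lemma}

\begin{proof}
Let $a,a'\in[-1,1]^n$ be two columns of $M/p$. The corresponding entry of $\Gamma_{kl}$ is $p^2U$, where
\[
U=\langle Z_ka,Z_la'\rangle=\sum_{\pi,\pi'}\uA_\pi\uA_{\pi'}\,a(\pi_+)\,a'(\pi'_+).
\]
The sum runs over walks $\pi,\pi'\in\cF$ of lengths $k$ and $l$ with the same starting point. There are $m^2$ entries and $mp^2=d^2/n$, so it suffices to show that
\[
\Var U\prec n,\qquad\dE U-\ind_{k=l}\langle\ind,\Phi^k(a\circ a')\rangle\prec1+\ind_{k\neq0}\,n\alpha^{-1/2}.
\]

\emph{Variance.} Two terms of $U$ are independent unless they share a right vertex. If they do, their four walks form a connected tuple $\Pi$, and their covariance is at most $2\omega(\Pi)$ by \eqref{eq:omega}. Lemma~\ref{lem:count} gives $\Var U\prec n$.

\emph{Mean.} By Lemma~\ref{lem:count}, the pairs $(\pi,\pi')$ of positive genus contribute $\prec1$. For the other pairs $H$ is a tree, so $\pi$ and $\pi'$ are simple paths. The trees with a right vertex of degree at least $3$ contribute $\prec n\alpha^{-1/2}$, and there are none if $k=0$. In the remaining trees, each right vertex carries one wedge up to reversal, and each path uses it at most once. Since $\dE\uA_e=0$, the expectation vanishes unless both paths use every such wedge, that is, unless $\pi=\pi'$. By \eqref{eq:wedge}, these pairs contribute
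\[
\ind_{k=l}\,(1-p^2)^k\sum\,(a\circ a')(x_k)\prod_{t=1}^k\sigma_{x_{t-1}y_t}\sigma_{x_ty_t},
\]
where the sum runs over the sequences $(x_0,y_1,\dots,y_k,x_k)$ of distinct vertices.

The same sum over all sequences equals $\langle\ind,\Phi^k(a\circ a')\rangle$. We bound the difference using \eqref{eq:Phi}. Removing the prefactor $(1-p^2)^k$ costs at most $kp^2n\prec1$. For fixed $i<j$, the sequences with $x_i=x_j$ have total weight
\[
\sum_x(\Phi^i\ind)(x)\,(\Phi^{j-i})_{xx}\,(\Phi^{k-j}\ind)(x)\le\frac{d^2}n\langle\ind,\Phi^{k-j+i}\ind\rangle\le d^2 .
\]
For those with $y_i=y_j$, bound the four factors of steps $i$ and $j$ by $p$. The rest of the sequence falls into three pieces, each of total weight at most $n$. This gives at most $mp^4n^3\le d^4$. There are $O(h^2)$ pairs $i<j$, so the whole difference is $\prec1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:resolvent}}

By Lemmas~\ref{lem:error} and \ref{lem:gram}, the random variable
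\[
\Xi=n\sup_{z\in\cD}\|\cE(z)\|^2+\sup_{z\in\cD}\|R(z)M\|^2+n\sum_{k,l=0}^h\|\Gamma_{kl}-\dE\Gamma_{kl}\|_F^2
\]
has mean $\prec1$. By Markov's inequality, $\Xi\prec n^{1/4}$ with probability at least $1-n^{-1/4}$. We work on this event and fix $z\in\cD$. Then
\[
\|\cE(z)\|\prec n^{-3/8},\qquad\|R(z)M\|\prec n^{1/8},\qquad\|\Gamma_{kl}-\dE\Gamma_{kl}\|\prec n^{-3/8}.
\]

For $C$ large, $\|\cE(z)\|\le1/2$. If $\cL(z)w=0$, Lemma~\ref{lem:expansion} gives $w=\cE(z)w$, and so $w=0$. Hence $\cL(z)$ is invertible. The same lemma now gives $\cL(z)^{-1}(b,0)=(I-\cE(z))^{-1}R(z)b$ for every $b$. Keeping only the rows indexed by $V_1$, we find
\begin{equation}\label{eq:GZ}
\|G(z)M-Z(z)M\|\le2\,\|\cE(z)\|\,\|R(z)M\|\prec n^{-1/4}.
\end{equation}

Next, $M^*Z(z)M=\sum_lz^l\Gamma_{0l}$ and $M^*Z(z)^*Z(z)M=\sum_{k,l}\bar z^kz^l\Gamma_{kl}$. We have $D_0=I$, and the terms $k>h$ of $D(z)$ have total norm $\prec n^{-2}$. Lemma~\ref{lem:gram} therefore gives
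\begin{align*}
\|M^*Z(z)M-M^*M\|&\prec n^{-3/8},\\
\|M^*Z(z)^*Z(z)M-M^*D(z)M\|&\prec n^{-3/8}+\alpha^{-1/2}.
\end{align*}
Since $\|M\|\prec1$ and $\|D(z)\|\prec1$, the second bound also shows that $\|Z(z)M\|\prec1$. By \eqref{eq:GZ}, replacing $Z(z)$ with $G(z)$ changes each left-hand side by $\prec n^{-1/4}$. This proves \eqref{eq:first} and \eqref{eq:second}.\qed

\end{document}
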